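\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{On ergodicity of Markov processes without equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criterion of Komorowski, Peszat and Szarek for unique ergodicity of a Feller process on a Polish space combines a lower bound on ergodic averages with the e-property. Its later extensions still require the asymptotic oscillation of these averages to vanish at some point. We show that any bound on this oscillation below the trivial bound $1$, at one accessible point, is enough. The threshold is optimal, and below it a lower bound for the process started at that point is necessary and sufficient for an invariant measure to exist. An asymptotic coupling that succeeds with merely positive probability also suffices, as does the usual form of the asymptotic strong Feller property. We then bound the limits of the averages from every initial point by a recurrence probability, and identify them when the oscillation vanishes. Examples show that the results are sharp.
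\end{abstract}

\section{Introduction}

The lower bound technique derives ergodic properties of a Markov process from the fact that it spends a positive fraction of time in a small set. When the phase space $\X$ is not locally compact, the natural small sets are the balls around a point $z$. A lower bound on such balls need not produce an invariant measure, as Szarek \cite{Sz} showed. He and Lasota \cite{Sz,LS} recovered existence under the \emph{e-property}, that is, equicontinuity of $(P_tf)_{t\ge0}$ for every bounded Lipschitz $f$, where $(P_t)_{t\geq 0}$ is the transition semigroup. Put $Q^T=T^{-1}\int_0^TP_t\,dt$. Komorowski, Peszat and Szarek \cite[Theorem 1]{KPS} proved that the e-property and the condition
\begin{equation}\label{kps}
\liminf_{T\to\infty}Q^T(x,B(z,\delta))>0\qquad\forall x\in\X,\ \delta>0
\end{equation}
give a unique invariant measure, which attracts every tight family $(Q^T(x,\cdot))$. Under further uniformity assumptions they obtained convergence from all points, called weak-$^*$ mean ergodicity, and the weak law of large numbers.

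The e-property has since been weakened to eventual continuity \cite{J,GL}. Its Ces\`aro form at $z$ reads
\begin{equation}\label{cec}
\lim_{x\to z}\limsup_{T\to\infty}|Q^Tf(x)-Q^Tf(z)|=0\quad\text{for all bounded Lipschitz }f.
\end{equation}
Gong and Liu \cite{GL} deduced existence from \eqref{cec} and a lower bound for the process started at $z$. Gong, Liu, Liu and Liu \cite{GLLL} proved the theorem of \cite{KPS} with \eqref{cec}, assumed at all points, in place of the e-property and with an upper limit in \eqref{kps}. They also characterized weak-$^*$ mean ergodicity, and Liu and Wan \cite{LW} reduced the regularity in that characterization to one point. All these results ask that the averages from nearby points become arbitrarily close.

In this paper we show that closeness is not needed. It is enough that the averages from nearby points do not become mutually singular. We measure their asymptotic oscillation at $z$ by a number $\omega(z)\in[0,1]$, and \eqref{cec} says that $\omega(z)=0$. By Theorem~\ref{T1}, all conclusions of \cite[Theorem 1]{KPS} hold as soon as $\omega(z)<1$. Theorem~\ref{T2} describes the averages from an arbitrary point, including points from which mass escapes. Theorem~\ref{T4} shows that existence can fail when $\omega(z)=1$, and that weak-$^*$ mean ergodicity can fail for every positive value of $\omega(z)$.

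Two other routes to uniqueness are the asymptotic strong Feller property \cite{HM} and asymptotic coupling \cite{HMS,KS}. With these, existence is normally obtained separately, from compactness or from a contraction estimate. Theorems~\ref{T1} and~\ref{T3} show that either of them, together with the lower bound, gives existence as well.

Our uniqueness arguments are the usual ones from \cite{HM,HMS,GL}. For existence we follow the outline of Gong and Liu \cite[Section 2]{GL}: separated compact sets as in \cite{Sz,LS}, a category argument, and a sparse subsequence. What we add is a comparison in which no mass is lost. Lemma~\ref{L1}, which uses Gromov's compactification by distance functions, detects almost all the escaping mass at one fixed spatial scale. Lemma~\ref{L3}, a selection argument in the spirit of Rosenthal's lemma, captures that mass with a single test function. Together they show that the mass escaping from $z$ is at most $\omega(z)$.

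\section{Main results}

Let $(\X,\rho)$ be a complete separable metric space. We write $B(x,r)$ for open balls, $A^r=\{x:\dist(x,A)<r\}$, and $\cL$ for the set of Lipschitz functions $f:\X\to[0,1]$. Let $((Z_t)_{t\ge0},\PP_x)$ be a jointly measurable Markov family in $\X$. Its semigroup $(P_t)_{t\ge0}$ is always assumed Feller and stochastically continuous: for $f\in C_b(\X)$ we have $P_tf\in C_b(\X)$, and $P_tf\to f$ pointwise as $t\downarrow0$. Set
\[
Q^T=\frac1T\int_0^TP_t\,dt,\qquad R=\int_0^\infty e^{-t}P_t\,dt,\qquad \Lambda_T=\frac1T\int_0^T\delta_{Z_t}\,dt,
\]
and let $\cT$ be the set of $x$ for which $(Q^T(x,\cdot))_{T\ge1}$ is tight. An invariant measure always means an invariant Borel probability measure.

\begin{definition}
A point $z$ is \emph{accessible} if $R(x,B(z,\delta))>0$ for all $x\in\X$ and $\delta>0$. Equivalently, $\sup_tP_t(x,B(z,\delta))>0$ for all such $x,\delta$.
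\end{definition}

\begin{definition}
Given an unbounded set $\TT\subset(0,\infty)$, put
\[
D_f(x,y)=\limsup_{T\to\infty,\ T\in\TT}|Q^Tf(x)-Q^Tf(y)|,
\]
\[
\omega(z)=\sup_{f\in\cL}\ \inf_{\delta>0}\ \sup_{x,y\in B(z,\delta)}D_f(x,y),\qquad
\Delta(x,y)=\sup_{f\in\cL}D_f(x,y).
\]
Unless $\TT$ is mentioned, $\TT=(0,\infty)$.
\end{definition}

Both $\omega$ and $\Delta$ take values in $[0,1]$. The lower bound that we use is the one from \cite{GL}:
\begin{equation}\label{LB}
\limsup_{T\to\infty}Q^T(z,B(z,\delta))>0\qquad\forall\delta>0.
\end{equation}
Condition \eqref{kps} implies both \eqref{LB} and the accessibility of $z$.

\begin{theorem}\label{T1}
Let $z$ be accessible, and assume one of the following.
\begin{itemize}
\item[\rm(A)] For some $\TT$ we have $\omega(z)<1$.
\item[\rm(B)] For some $\TT$ we have $\Delta(x,y)<1$ for all $x,y$ in a neighborhood of $z$.
\item[\rm(C)] There are $\delta>0$ and $\theta<1$ such that for every $L$ there is $t\ge0$ with $|P_tf(x)-P_tf(y)|\le\theta$ for all $x,y\in B(z,\delta)$ and all $f\in\cL$ with $\Lip(f)\le L$.
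\end{itemize}
If \eqref{LB} holds, then there is exactly one invariant measure $\mu_*$. Its support contains $z$, and $\nu Q^T\to\mu_*$ weakly for every probability measure $\nu$ concentrated on $\cT$.

Conversely, under {\rm(A)} or {\rm(B)}, the existence of an invariant measure implies \eqref{LB}.
\end{theorem}

\begin{remark}
The e-property and \eqref{cec} each give (A) with $\omega(z)=0$. In (B) no uniformity in $x,y$ is required. The asymptotic strong Feller property of \cite{HM} at $z$, with the usual metrics $1\wedge(\rho/\varepsilon_n)$, $\varepsilon_n\downarrow0$, gives (C).
\end{remark}

\begin{remark}
Let $z$ be accessible and satisfy \eqref{LB}. Every $w\in\supp R(z,\cdot)$ is accessible, because $R(\cdot,B(w,\delta))$ is positive near $z$ and $R^2(x,\cdot)\ll R(x,\cdot)$. Our proof applies at each such $w$ and yields a dichotomy. Either there is exactly one invariant measure, or $\omega(w)=1$ for every $w\in\supp R(z,\cdot)$ and every $\TT$.
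\end{remark}

The set $\cT$ can be smaller than $\X$ even under the e-property \cite[Remark 1]{KPS}. To describe the averages from all points, define
\[
\cR_\delta=\Big\{\int_0^\infty\one_{B(z,\delta)}(Z_t)\,dt=\infty\Big\},\qquad
\cR=\bigcap_{\delta>0}\cR_\delta,\qquad h(x)=\PP_x(\cR).
\]
The semigroup is \emph{weak-$^*$ mean ergodic} if $Q^T(x,\cdot)$ converges weakly, for all $x$, to one and the same probability measure.

\begin{theorem}\label{T2}
{\rm(i)} Let $z$ be accessible and satisfy \eqref{LB}, and let $\omega(z)<1$. For every $x\in\X$, open $G$ and compact $K$,
\begin{equation}\label{bounds}
\liminf_{T\to\infty}Q^T(x,G)\ge(1-\omega(z))\,h(x)\mu_*(G),\qquad
\limsup_{T\to\infty}Q^T(x,K)\le h(x)\mu_*(K).
\end{equation}

{\rm(ii)} If in addition $\omega(z)=0$, then $\cT=\{h=1\}$. Whenever $h(x)>0$, the weak law of large numbers holds on $\cR$: for all $f\in C_b(\X)$,
\[
\frac1T\int_0^Tf(Z_t)\,dt\to\int f\,d\mu_*\quad\text{in }\PP_x(\,\cdot\mid\cR)\text{-probability}.
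\]

{\rm(iii)} The semigroup is weak-$^*$ mean ergodic if and only if some point $z$ satisfies \eqref{LB}, $\omega(z)=0$ and
\begin{equation}\label{hit}
\inf_{x\in\X}\ \sup_{t\ge0}P_t(x,B(z,\delta))>0\qquad\forall\delta>0.
\end{equation}
\end{theorem}

\begin{remark}
When $\omega(z)=0$, \eqref{bounds} says that $Q^T(x,\cdot)$ converges to $h(x)\mu_*$ while the remaining mass escapes. The characterizations in \cite{GLLL,LW} assume $\inf_x\limsup_TQ^T(x,B(z,\delta))>0$. In (iii), occupation of the ball is required only from $z$, and from other points one visit is enough.
\end{remark}

Next we give a pathwise way of checking (B).

\begin{theorem}\label{T3}
Let $z$ be accessible and satisfy \eqref{LB}. Suppose that for all $x,y$ in a neighborhood of $z$ there are copies $Z^x,Z^y$ of the process, started at $x$ and $y$ and defined on one probability space, with
\[
p(x,y):=\PP\Big(\lim_{T\to\infty}\frac1T\int_0^T1\wedge\rho(Z^x_t,Z^y_t)\,dt=0\Big)>0.
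\]
Then the conclusions of Theorem~\ref{T1} hold. If $p$ is bounded away from zero on that neighborhood, then $\PP_x(\Lambda_T\to\mu_*\text{ weakly})=h(x)$ for every $x\in\X$.
\end{theorem}

Our results also apply to the evolution equations of \cite[Theorem 3]{KPS}. There $\X$ is a Hilbert space, $Y^x$ denotes the solution without noise, and the hypotheses other than the e-property are the following.
\begin{itemize}
\item[(H1)] A compact set $\mathcal K$ attracts $Y^x(t)$, uniformly for $x$ in bounded sets.
\item[(H2)] There is $\Phi\ge0$, tending to infinity with the norm, such that $\sup_t\EE_x\Phi(Z_t)<\infty$ for each $x$.
\item[(H3)] For $t,\varepsilon>0$ and bounded $A$, we have $\inf_{x\in A}P_t(x,B(Y^x(t),\varepsilon))>0$. Also, some $z$ belongs to $\bigcup_t\supp P_t(x,\cdot)$ for all $x\in\mathcal K$.
\end{itemize}

\begin{corollary}\label{C1}
Under {\rm(H1)--(H3)}, each of {\rm(A), (B), (C)} gives a unique invariant measure. Weak-$^*$ mean ergodicity holds if and only if $\omega(z)=0$, and it then comes with the weak law of large numbers from every point.
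\end{corollary}

Our last result shows the limits of these theorems.

\begin{theorem}\label{T4}
Each of the following occurs for some semigroup.
\begin{itemize}
\item[\rm(a)] There is no invariant measure, although \eqref{kps} holds for every $z$ and $\sup_{x,y}D_f(x,y)<1$ for each $f\in\cL$. The e-property holds for an incomplete metric defining the same topology.
\item[\rm(b)] There is no invariant measure, although every point is accessible and satisfies \eqref{LB}, and $\liminf_T|Q^Tf(x)-Q^Tf(y)|\le1/2$ for all $f\in\cL$ and $x,y\in\X$.
\item[\rm(c)] Given $\theta\in(0,1)$, we have $\omega(z)=\theta$, $h\equiv1$, $\mu_*=\delta_z$, and $Q^T(x,B(z,\delta))\to1-\theta$ for all $x\ne z$ and $\delta>0$.
\item[\rm(d)] The e-property holds and $P_t(x,\cdot)\to\delta_z$ for all $x$, but the strong law of large numbers fails for a bounded Lipschitz function from every $x\ne z$.
\end{itemize}
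\end{theorem}

\begin{remark}
By (a), the condition $\omega(z)<1$ cannot be dropped, the bound must be uniform in $f$, and $\rho$ must be complete. By (b), Theorem~\ref{T1} is false if $D_f$ is defined with a lower limit. By (c), the factor $1-\omega(z)$ in \eqref{bounds} is optimal. Example (c) is covered by Theorem~\ref{T1}, while \eqref{cec} fails at its only point that satisfies \eqref{LB}. By (d), the law of large numbers in Theorem~\ref{T2} cannot be made almost sure. We have not decided whether existence would follow if the lower limit in (b) were always zero.
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Some auxiliary results}

The kernels $Q^T$ and $R$ are Feller, so $R(\cdot,G)$ is lower semicontinuous for open $G$. They commute with each other and with $P_t$. Since $\|Q^TP_tf-Q^Tf\|_\infty\le2t\|f\|_\infty/T$, for bounded Borel $f$ we have
\begin{equation}\label{inv}
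\lim_{T\to\infty}\|Q^TMf-Q^Tf\|_\infty=0\qquad\text{for }M=P_t,\ Q^t\text{ or }R.
\end{equation}
An accessible point lies in the support of every invariant measure $\mu$, since $\mu=\mu R$.

We use three standard facts \cite[Chapter 3]{DZ}, \cite{WH}. Every invariant measure is a mixture of ergodic ones. Distinct ergodic measures are mutually singular. If $\mu$ is ergodic, then $\mu$-almost every $x$ is \emph{$\mu$-typical}, meaning that $\Lambda_T\to\mu$ weakly $\PP_x$-a.s. For such $x$ also $Q^T(x,\cdot)\to\mu$.

Fix a countable dense set $E\subset\X$ and let $\rho_1=1\wedge\rho$. The map $x\mapsto(\rho_1(x,d))_{d\in E}$ is a homeomorphism of $\X$ onto a subset of $[0,1]^E$. We identify $\X$ with this subset and denote its compact closure by $\widehat\X$. For $p\in\widehat\X$ put $m(p)=\inf_dp_d$. Then
\begin{equation}\label{complete}
\X=\{p\in\widehat\X:m(p)=0\}.
\end{equation}
Indeed, $m=0$ on $\X$. The inequality $|p_d-\rho_1(d,d')|\le p_{d'}$ holds on $\X$, hence on $\widehat\X$. So if $p_{d_k}\to0$, then $(d_k)$ is Cauchy. It has a limit $x\in\X$, and $p_d=\rho_1(d,x)$ for all $d$.

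Let $(\nu_n)$ be measures on $\X$ of mass at most $1$. If they converge weakly on $\widehat\X$ to $\hat\nu$, we call $\nu=\hat\nu|_\X$ their \emph{local limit}. Every sequence has a subsequence with a local limit.

\begin{lemma}\label{L1}
Let $(\nu_n)$ have local limit $\nu$.
\begin{itemize}
\item[\rm(a)] For open $G$, $\liminf_n\nu_n(G)\ge\nu(G)$.
\item[\rm(b)] For compact $K$, $\lim_{r\downarrow0}\limsup_n\nu_n(K^r)\le\nu(K)$.
\item[\rm(c)] For every $\varepsilon>0$ there is $r>0$ such that $\limsup_n\nu_n(K^r)\le\nu(\X)+\varepsilon$ for all compact $K$.
\item[\rm(d)] If $\nu_n=Q^{T_n}(x,\cdot)$ with $T_n\to\infty$, then $\nu P_t=\nu$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the portmanteau theorem on $\widehat\X$. So is (b), because each closed neighborhood of $K$ in $\widehat\X$ contains $K^r$ for small $r$.

For (c), let $r<1/2$ and cover $K$ by finitely many balls $B(d,r)$, $d\in F\subset E$. Then $K^r$ lies in the closed set $\{p:\min_{d\in F}p_d\le2r\}$. Hence $\limsup_n\nu_n(K^r)\le\hat\nu(m\le2r)$. The right side does not depend on $K$, and by \eqref{complete} it decreases to $\nu(\X)$ as $r\downarrow0$.

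For (d), let $g\ge0$ be continuous on $\widehat\X$. By (a), the Feller property and \eqref{inv},
\[
\nu(P_tg)\le\liminf_n\nu_n(P_tg)=\lim_n\nu_n(g)=\hat\nu(g).
\]
Thus $\nu P_t\le\hat\nu$ on $\widehat\X$, and so $\nu P_t\le\nu$ on $\X$. These two measures have equal mass, so they coincide.
\end{proof}

From now on $S=\supp R(z,\cdot)$. Under \eqref{LB} we have $z\in S$.

\begin{lemma}\label{L2}
Assume \eqref{LB}. Let $\varphi_i\in\cL$ satisfy $\sum_i\varphi_i\le1$, and let $t_i>0$. For every nonempty relatively open $U\subset S$,
\[
\lim_{i\to\infty}\ \inf_{y\in U}Q^{t_i}\varphi_i(y)=0.
\]
\end{lemma}

\begin{proof}
Write $U=G\cap S$ with $G$ open. As $R(z,G)>0$, there are $c,\delta>0$ with $R(\cdot,G)\ge c$ on $B(z,\delta)$. The measure $Q^T(z,\cdot)\ll R(z,\cdot)$ is carried by $S$. By \eqref{inv},
\[
Q^T(z,U)=Q^T(z,G)\ge c\,Q^T(z,B(z,\delta))+o(1).
\]
So there are $\beta>0$ and $s_n\to\infty$ with $Q^{s_n}(z,U)\ge\beta$. For each $i$, again by \eqref{inv},
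\[
Q^{s_n}\varphi_i(z)=Q^{s_n}Q^{t_i}\varphi_i(z)+o(1)\ge\beta\inf_UQ^{t_i}\varphi_i+o(1).
\]
Summing over finitely many $i$ and letting $n\to\infty$ gives $\sum_i\inf_UQ^{t_i}\varphi_i\le1/\beta$.
\end{proof}

\begin{lemma}\label{L3}
Let $p_j(i,l)\ge0$, for $i,j,l\in\mathbb N$, satisfy $\sum_lp_j(i,l)\le1$ and $\lim_ip_j(i,i)=0$ for each $j$. For every $k$ there are infinite sets $I_1,\dots,I_k\subset\mathbb N$ such that
\[
\min_{1\le q\le k}\ \limsup_{i\to\infty,\ i\in I_q}\ \sum_{l\in I_q}p_j(i,l)\le\frac1k\qquad\forall j.
\]
\end{lemma}

\begin{proof}
By a diagonal argument there is an infinite set of indices $i$ along which $a_j(l)=\lim_ip_j(i,l)$ exists for all $j,l$. By Fatou's lemma, $\sum_la_j(l)\le1$. In this set choose $i_1<i_2<\cdots$ inductively so that, for all $j\le n$,
\[
\sum_{s<n}|p_j(i_n,i_s)-a_j(i_s)|<\frac1n,\qquad\sum_{l\ge i_{n+1}}p_j(i_n,l)<\frac1n.
\]
For any $I\subset\{i_1,i_2,\dots\}$ and $n\ge j$ we obtain
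\[
\sum_{l\in I}p_j(i_n,l)\le\sum_{l\in I}a_j(l)+p_j(i_n,i_n)+\frac2n.
\]
Split $\{i_1,i_2,\dots\}$ into $k$ disjoint infinite sets $I_q$. For each $j$, one of them has $\sum_{l\in I_q}a_j(l)\le1/k$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{P1}
Assume \eqref{LB}, and let $w\in S$. Suppose that $T_n\in\TT$, $T_n\to\infty$, and that $(Q^{T_n}(w,\cdot))$ has local limit $\nu$. Put $e=1-\nu(\X)$. Then $\omega(w)\ge e$, and there are points $y_j\to w$ with $\Delta(w,y_j)\ge e$ for all $j$.
\end{proposition}

\begin{proof}
We may assume $e>0$. Let $k$ range over the integers larger than $1/e$.

\emph{Step I: separated sets.} Fix $k$. By Lemma~\ref{L1}(c) there is $r>0$ such that, for every compact $K$,
\[
\liminf_nQ^{T_n}(w,\X\setminus K^r)>e-1/k.
\]
By inner regularity, we can choose inductively a subsequence $(t_i)$ of $(T_n)$ and compact sets $K_i\subset\X\setminus(K_1\cup\dots\cup K_{i-1})^r$ with
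\begin{equation}\label{mass}
Q^{t_i}(w,K_i)>e-1/k.
\end{equation}
Put $\varphi_i=(1-2\dist(\cdot,K_i)/r)^+$. The sets $\{\varphi_i>0\}$ are disjoint. Hence for every $I\subset\mathbb N$ the function
\[
f_I=\sum_{i\in I}\varphi_i=\sup_{i\in I}\varphi_i
\]
belongs to $\cL$. The sequences $(t_i)$ and $(\varphi_i)$ depend on $k$.

\emph{Step II: choice of the points.} The space $\prod_{j\ge1}(S\cap B(w,1/j))$ is nonempty and completely metrizable. For each $k$ and $n$ consider its subset
\[
O_{k,n}=\{(y_j):\text{there is }i\ge n\text{ with }Q^{t_i}\varphi_i(y_j)<1/n\text{ for all }j\le n\}.
\]
This set is open by the Feller property and dense by Lemma~\ref{L2}. By Baire's theorem some $(y_j)$ lies in all the $O_{k,n}$. For each $k$ we may therefore pass to a subsequence of the indices $i$ and assume that
\[
\lim_iQ^{t_i}\varphi_i(y_j)=0\qquad\forall j.
\]

\emph{Step III: choice of the functions.} Fix $k$ and apply Lemma~\ref{L3} to $p_j(i,l)=Q^{t_i}\varphi_l(y_j)$. For every $j$ there is $q\le k$ with
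\[
\limsup_{i\in I_q}Q^{t_i}f_{I_q}(y_j)\le1/k.
\]
On the other hand, \eqref{mass} gives $Q^{t_i}f_{I_q}(w)>e-1/k$ for $i\in I_q$. Thus
\[
D_{f_{I_q}}(w,y_j)\ge e-2/k.
\]
It follows that $\Delta(w,y_j)\ge e-2/k$ for all $j$. One value of $q$ serves infinitely many $j$, and $y_j\to w$, so also $\omega(w)\ge e-2/k$. The points $y_j$ do not depend on $k$, and we let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Existence.} Assume \eqref{LB}. By Lemma~\ref{L1}(d), it suffices to find a nonzero local limit of the averages from $z$.

Under (A) or (B), take $T_n\in\TT$, $T_n\to\infty$, such that $(Q^{T_n}(z,\cdot))$ has a local limit $\nu$. Proposition~\ref{P1} with $w=z$ gives $1-\nu(\X)<1$.

Under (C), put $B=B(z,\delta)$ and $\eta=(1-\theta)/3$. Choose $T_n\to\infty$ such that $Q^{T_n}(z,B)\ge\beta>0$ and a local limit $\nu$ exists. Suppose $\nu=0$. By Lemma~\ref{L1}(c) there is $r>0$ with $\limsup_nQ^{T_n}(z,K^r)\le\beta\eta$ for all compact $K$. Take $t$ from (C) with $L=1/r$, and then a compact $K$ with $P_t(z,K)>1-\eta$. The function $f=(1-\dist(\cdot,K)/r)^+$ satisfies $P_tf\ge1-\eta-\theta=2\eta$ on $B$. By \eqref{inv},
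\[
Q^{T_n}(z,K^r)\ge Q^{T_n}P_tf(z)+o(1)\ge2\beta\eta+o(1),
\]
a contradiction.

\emph{Uniqueness.} This part does not use \eqref{LB}. If there are two invariant measures, then there are mutually singular ergodic measures $\mu_1,\mu_2$. Both have $z$ in their support. For $\varepsilon>0$, separate two disjoint compact sets to obtain $f\in\cL$ with $\mu_1(f)>1-\varepsilon$ and $\mu_2(f)<\varepsilon$.

Every ball around $z$ contains a $\mu_1$-typical point $x$ and a $\mu_2$-typical point $y$, chosen independently of $\varepsilon$. They satisfy $D_f(x,y)>1-2\varepsilon$. Hence $\omega(z)=1$ and $\Delta(x,y)=1$, which excludes (A) and (B).

Under (C), let $\beta=\min_i\mu_i(B(z,\delta))>0$ and take $t$ corresponding to $L=\Lip(f)$. By invariance there are $x,y\in B(z,\delta)$ with $P_tf(x)>1-\varepsilon/\beta$ and $P_tf(y)<\varepsilon/\beta$. For small $\varepsilon$ this contradicts (C).

\emph{Convergence.} If $x\in\cT$, every local limit of $Q^T(x,\cdot)$ as $T\to\infty$ has mass $1$ by Lemma~\ref{L1}(b), and so equals $\mu_*$. Thus $Q^T(x,\cdot)\to\mu_*$ weakly. Integration in $x$ gives the assertion about $\nu$.

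\emph{Necessity of \eqref{LB}.} Assume (A) or (B), and let $\mu_*$ be invariant. It is unique, hence ergodic, so typical points accumulate at $z$. Comparing $z$ with such a point, we find $\theta<1$ with
\[
\liminf_{T\to\infty,\ T\in\TT}Q^Tf(z)\ge\mu_*(f)-\theta\qquad\forall f\in\cL.
\]
Under (A) any $\theta\in(\omega(z),1)$ will do. Under (B) take $\theta=\Delta(z,y)$ for one typical $y$ close to $z$.

Let $\nu$ be a local limit of $Q^T(z,\cdot)$ along $\TT$. Taking $f=(1-\dist(\cdot,K)/r)^+$ and using Lemma~\ref{L1}(b), we get $\nu(K)\ge\mu_*(K)-\theta$ for compact $K$. So $\nu$ is a positive multiple of $\mu_*$, and Lemma~\ref{L1}(a) gives \eqref{LB}. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $0=\tau_0<\tau_1<\cdots$ be the times of an independent Poisson process of rate $1$. Then $\xi_n=Z_{\tau_n}$ is a Markov chain with kernel $R$. Almost surely, it visits a given Borel set infinitely often (i.o.) exactly when $Z$ spends infinite time in that set. L\'evy's zero--one law gives, for Borel sets $A,B$,
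\begin{equation}\label{levy}
\inf_{y\in A}\PP_y(\xi_n\in B\text{ for some }n\ge1)>0\ \Longrightarrow\ \{\xi_n\in A\text{ i.o.}\}\subset\{\xi_n\in B\text{ i.o.}\}\ \text{a.s.}
\end{equation}

\emph{Proof of} (i). Fix $x$ and write $Q^T(x,\cdot)=M_T'+M_T''$, where
\[
M_T'=\EE_x[\one_\cR\Lambda_T],\qquad M_T''=\EE_x[\one_{\cR^c}\Lambda_T].
\]
Let $T_n\to\infty$ be any sequence along which these have local limits $\nu'$ and $\nu''$. By Lemma~\ref{L1}(d) and uniqueness, $\nu'+\nu''=c\mu_*$ for some $c\in[0,1]$. We claim that
\begin{equation}\label{c}
\nu''=0,\qquad(1-\omega(z))h(x)\le c\le h(x).
\end{equation}

Let $K$ be compact and $\delta>0$. The function $R(\cdot,B(z,\delta))$ is positive and lower semicontinuous, so it is bounded away from zero on some $K^r$. By \eqref{levy}, $\Lambda_T(K^r)\to0$ almost surely outside $\cR_\delta$. Hence
\[
\nu''(K)\le\liminf_nM''_{T_n}(K^r)\le\PP_x(\cR_\delta\setminus\cR).
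\]
Letting $\delta\downarrow0$ gives $\nu''=0$. Since $M_T'$ has mass $h(x)$, it follows that $c\le h(x)$.

For the lower bound, fix $f\in\cL$ and put $g=\liminf_TQ^Tf$. By Fatou's lemma and \eqref{inv}, $Rg\le g$. So $g(\xi_n)$ is a bounded nonnegative supermartingale and converges almost surely. Given $\varepsilon>0$, comparison with a typical point shows that $g\ge\mu_*(f)-\omega(z)-\varepsilon$ on some ball around $z$. On $\cR$ the chain visits this ball infinitely often. Therefore
\[
g(x)\ge\EE_x\lim_ng(\xi_n)\ge h(x)\big(\mu_*(f)-\omega(z)-\varepsilon\big).
\]
Take $f=(1-\dist(\cdot,K)/r)^+$ and let $\varepsilon,r\downarrow0$. Lemma~\ref{L1}(b) yields
\[
c\mu_*(K)\ge h(x)(\mu_*(K)-\omega(z)).
\]
Letting $\mu_*(K)\uparrow1$ proves \eqref{c}. Parts (a) and (b) of Lemma~\ref{L1} now give \eqref{bounds}.

\emph{Proof of} (ii). Here $c=h(x)$. If $h(x)=1$, then \eqref{bounds} gives weak convergence to $\mu_*$, so $x\in\cT$. If $x\in\cT$, then $c=1$.

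Now let $h(x)>0$ and $\widetilde\PP=\PP_x(\cdot\mid\cR)$. The mean of $\Lambda_T$ under $\widetilde\PP$ is $M_T'/h(x)$. By \eqref{c}, all its local limits equal $\mu_*$, so it converges weakly to $\mu_*$. For any $T_n\to\infty$ these means are tight, and hence so are the laws of the random measures $\Lambda_{T_n}$. Let $\Lambda$ be a limit in law along a subsequence.

For $f\in C_b(\X)$ and $s>0$ put $\zeta_t=P_sf(Z_t)-f(Z_{t+s})$. The Markov property gives $\EE_x\zeta_t\zeta_u=0$ for $|t-u|\ge s$. Consequently
\[
\Lambda_T(P_sf-f)=\frac1T\int_0^T\zeta_t\,dt+O(1/T)\to0
\]
in $L^2(\PP_x)$, and so in $\widetilde\PP$-probability. Since $P_sf$ is continuous, $\Lambda(P_sf)=\Lambda(f)$ almost surely. Apply this to a countable measure-determining family of functions and to rational $s$. By stochastic continuity, $\Lambda$ is almost surely invariant, so $\Lambda=\mu_*$. This proves the law of large numbers.

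\emph{Proof of} (iii). Under weak-$^*$ mean ergodicity $\omega\equiv0$. Any $z$ in the support of the limit satisfies \eqref{LB} and \eqref{hit}, by the portmanteau theorem.

Conversely, \eqref{hit} makes $z$ accessible. Given $\delta$, choose $c,\delta'>0$ with $R(\cdot,B(z,\delta))\ge c$ on $B(z,\delta')$. Considering the first Poisson time after $t$, we find
\[
\PP_x(\xi_n\in B(z,\delta)\text{ for some }n\ge1)\ge c\sup_tP_t(x,B(z,\delta')).
\]
By \eqref{hit} and \eqref{levy} with $A=\X$, we get $h\equiv1$. So $\cT=\X$ by (ii), and Theorem~\ref{T1} applies. \qed

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f\in\cL$. The difference of the time averages of $f(Z^x)$ and $f(Z^y)$ has absolute value at most $1$, and it tends to zero with probability at least $p(x,y)$. Thus $\Delta(x,y)\le1-p(x,y)$, which is (B).

Suppose now that $p\ge p_0>0$. Let $\mathcal E=\{\Lambda_T\to\mu_*\text{ weakly}\}$ and $u(x)=\PP_x(\mathcal E)$. Coupling with a typical point shows that $u\ge p_0$ near $z$. The event $\mathcal E$ is invariant under time shifts. By the Markov property at the times $\tau_n$ and L\'evy's law, $u(\xi_n)\to\one_{\mathcal E}$ almost surely. On $\cR$ we have $u(\xi_n)\ge p_0$ infinitely often, so $\cR\subset\mathcal E$ almost surely. The reverse inclusion holds because $z\in\supp\mu_*$.
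\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Fix $\delta>0$. By (H3), $R(\cdot,B(z,\delta))$ is positive on $\mathcal K$, hence bounded away from zero on some $\mathcal K^r$. For bounded $A$, (H1) and (H3) give $t$ with $\inf_AP_t(\cdot,\mathcal K^r)>0$. Since $R\ge e^{-t}P_tR$, it follows that
\begin{equation}\label{bdd}
\inf_{x\in A}R(x,B(z,\delta))>0\qquad\text{for every bounded }A.
\end{equation}
In particular $z$ is accessible.

By (H2), for each $x$ and $\varepsilon\in(0,1)$ there is a bounded $A$ with $P_t(x,A)\ge1-\varepsilon$ for all $t$. Together with \eqref{bdd} and \eqref{inv}, this gives \eqref{LB}. It also gives $\PP_x(\xi_n\in A\text{ i.o.})\ge1-\varepsilon$, so $h\equiv1$ by \eqref{levy}. Now apply Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

\section{Proof of Theorem \ref{T4}}

In each case we define a Feller kernel $P$ and put $P_t=e^{t(P-I)}$. This semigroup is Feller and stochastically continuous, and it has the same invariant measures as $P$. If $N_T$ is Poisson with mean $T$, then $Q^T=T^{-1}\sum_{n\ge0}\PP(N_T>n)P^n$. So $Q^T$ differs from $\lfloor T\rfloor^{-1}\sum_{n<\lfloor T\rfloor}P^n$ by $O(T^{-1/2})$ in total variation, and we may compute with discrete averages.

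\subsection*{Example (a)}

Let $\sigma$ be an irrational rotation of the circle of length $1$, and let $G$ be a dense $G_\delta$ set of Lebesgue measure zero. The set $\X=\bigcap_{n\in\mathbb Z}\sigma^nG$ is an invariant dense $G_\delta$, so its topology is given by a complete metric $\rho$. Put $Pf=f\circ\sigma$. An invariant measure would have to be Lebesgue measure, which does not charge $\X$.

Every nonempty open $U\subset\X$ contains $\X\cap J$ for some arc $J$. By equidistribution, $\liminf_TQ^T(x,U)\ge|J|$ for all $x$, which gives \eqref{kps}. If $f\in\cL$ is not identically $1$, then $f\le1-\varepsilon$ on such a $U$, and so $D_f\le1-\varepsilon|J|$ everywhere. If $f\equiv1$, then $D_f=0$. Finally, $\sigma$ is an isometry for arc length, so the e-property holds for that metric.

\subsection*{Example (b)}

Let $\sigma$ be the shift on $\Sigma=\{0,1\}^{\mathbb N}$, and let $d$ be a metric for the product topology. Let $m_0$ be the fair Bernoulli measure. For $i\ge1$ let $m_i$ be the uniform measure on the orbit of the periodic point $(0^i1)^\infty$. Define $\X$ as the set of $x$ for which every $m_i$, $i\ge0$, is a weak limit point of $n^{-1}\sum_{k<n}\delta_{\sigma^kx}$. This is a $G_\delta$ set with $\sigma\X\subset\X$. It is nonempty, as one sees by concatenating suitable blocks of rapidly growing length. Put $Pf=f\circ\sigma$.

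The averages of the first coordinate diverge at every point of $\X$, so by Birkhoff's theorem there is no invariant measure. Since $m_0$ charges all cylinders, every point of $\X$ is accessible and satisfies \eqref{LB}.

We now choose the metric. Write $\Sigma\setminus\X=\bigcup_jF_j'$ with $F_j'$ closed and increasing. Let $N_i$ be the open set of sequences whose first two ones are $i+1$ places apart. The sets $N_i$ are disjoint, and $m_i(N_i)=1$. So the closed sets
\[
F_j=F_j'\setminus\bigcup_{i\ge j}N_i
\]
increase to $\Sigma\setminus\X$ and satisfy $m_j(F_j)=0$. Put $g_j=1/d(\cdot,F_j)$, with $g_j=0$ if $F_j$ is empty, and
\[
\rho^{(J)}(x,y)=d(x,y)+\sum_{j\le J}2^{-j}\big(1\wedge|g_j(x)-g_j(y)|\big),\qquad\rho=\lim_{J\to\infty}\rho^{(J)}.
\]
Then $\rho$ induces the topology of $\X$. It is complete, because each $g_j$ stays bounded along a $\rho$-Cauchy sequence.

Let $f\in\cL$ have Lipschitz constant $L$. For $x\in\Sigma\setminus F_J$ define
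\[
f_J(x)=1\wedge\inf_{y\in\X}\big[f(y)+L\rho^{(J)}(x,y)\big].
\]
This function is continuous on the open set $\Sigma\setminus F_J$, which has full $m_J$-measure, and $|f-f_J|\le L2^{-J}$ on $\X$. Hence for every $x\in\X$, some limit point of $Q^Tf(x)$ lies within $L2^{-J}$ of $m_J(f_J)$. If $c$ is a limit point of the numbers $m_J(f_J)$, then $c$ is a limit point of $Q^Tf(x)$ for every $x\in\X$.

Suppose that $|Q^Tf(x)-Q^Tf(y)|\ge a>0$ for all large $T$. By continuity in $T$ the difference has constant sign, say positive. Along times where $Q^Tf(x)\to c$ we get $a\le c$. Along times where $Q^Tf(y)\to c$ we get $a\le1-c$. Thus $a\le1/2$.

\subsection*{Example (c)}

Let $\X=\{0\}\cup\{2^n:n\in\mathbb Z\}\subset\mathbb R$ and $z=0$. From $x\ne1$ the chain jumps to $2x$ or $x/2$ with equal probabilities. From $1$ it jumps to $2$ with probability $\theta$, and to $1/2$ otherwise. This kernel is Feller, and $\delta_0$ is invariant.

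For a start at $x\ne0$, the absolute value of the exponent is a reflected simple random walk. It is null recurrent, and each excursion from $1$ goes upward with probability $\theta$. Hence $h\equiv1$, and for all $\delta,M>0$,
\[
Q^T(x,B(0,\delta))\to1-\theta,\qquad Q^T(x,(M,\infty))\to\theta.
\]
For $f\in\cL$ and every $x\in\X$, all limit points of $Q^Tf(x)$ therefore lie in the interval $(1-\theta)f(0)+[0,\theta]$. So $\omega(0)\le\theta$. The function $f(x)=1\wedge x$ gives equality.

\subsection*{Example (d)}

For $n\ge1$ identify the pair $(n,0)$ with $1/n$ and the pair $(n,1)$ with $n+1$. Let $\X\subset\mathbb R$ consist of these points and the fixed point $z=0$. The chain moves from $(n,s)$ to $(n+1,s)$, unless $n+1=2^k$. In that case it moves to $(n+1,1)$ with probability $1/k$, and to $(n+1,0)$ otherwise.

For $f\in\cL$, $n\ge2$ and all $l\ge0$,
\[
|P^lf(1/n)-f(0)|\le\frac{\Lip(f)}n+\frac1{\log_2n}.
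\]
All points other than $0$ are isolated, so the Feller property and the e-property follow. Also $P_t(x,\cdot)\to\delta_0$ for every $x$.

Start from $x\ne0$. By the second Borel--Cantelli lemma, almost surely there are infinitely many $k$ such that $s=1$ throughout the block $2^k\le n<2^{k+1}$. By the law of large numbers for the holding times, such a block fills asymptotically half of the time elapsed at its end. For $f(x)=1\wedge x$ we conclude that $\limsup_T\Lambda_T(f)\ge1/2$ almost surely, whereas $f(0)=0$. \qed

\end{document}
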